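\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def \proof {\noindent {\bf Proof.}\ \ }
\def \endproof {{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}
\title{A short proof of the $\psi_1$ diameter bound for the quadratic
empirical process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Mendelson's bound on
$\sup_{f \in F} |N^{-1}\sum_{i=1}^N f^2(X_i)-\E f^2|$ in terms of
$\gamma_2(F,\psi_2)$ and the $\psi_1$ diameter of $F$, both in
expectation and with high probability. An inequality between real
numbers shows that the process has subgaussian increments once it is
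divided by an affine function of its own supremum. Ordinary chaining
then completes the proof. As an application, the same estimate yields
Mendelson's bound on the random diameters
$\sup_{f \in F}\max_{|I|=m}(\sum_{i \in I} f^2(X_i))^{1/2}$.
\end{abstract}

\section{Introduction} \label{sec:intro}
Let $F$ be a class of functions on a probability space $(\Omega,\mu)$,
and let $X_1,\dots,X_N$ be an independent sample from $\mu$. This note
concerns the size of
\begin{equation} \label{eq:process}
\sup_{f \in F} \left|\frac{1}{N}\sum_{i=1}^N f^2(X_i)-\E f^2\right|,
\end{equation}
which measures how much the sample distorts $L_2$ norms on $F$.

For a uniformly bounded class, squaring is a Lipschitz operation and
\eqref{eq:process} is no harder to handle than the linear process. The
resulting estimate involves Talagrand's functional
$\gamma_2(F,\psi_2)$ and the $L_\infty$ diameter of $F$ (the
definitions are in Section \ref{sec:pre}). Klartag and Mendelson
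\cite{KM} and Mendelson, Pajor and Tomczak-Jaegermann \cite{MPT}
replaced the $L_\infty$ diameter by the $\psi_2$ one. That can still
be too large. Under an isotropic, log-concave measure on $\R^n$, a
linear functional of Euclidean norm one may have a $\psi_2$ norm of
order $\sqrt{n}$, although its $\psi_1$ norm is bounded by an absolute
constant. The main theorem of \cite{Men} shows that the $\psi_1$
diameter suffices. We will prove it in the following form, where
$d_{\psi_\alpha}=\sup_{f \in F}\|f\|_{\psi_\alpha}$, and $F$ is called
symmetric if $F=-F$.

\medskip
\noindent{\bf Theorem A.} {\it Let $F$ be a symmetric class. Then, for
every $N$,
$$
\E \sup_{f \in F} \left|\frac{1}{N}\sum_{i=1}^N f^2(X_i)-\E f^2\right|
\leq c\max\left\{d_{\psi_1}\frac{\gamma_2(F,\psi_2)}{\sqrt{N}},
\frac{\gamma_2^2(F,\psi_2)}{N}\right\},
$$
where $c$ is an absolute constant. Moreover, for $u \geq 4$, the
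supremum exceeds $u$ times the right-hand side with probability at
most $16e^{-u}$.}
\medskip

In \cite{Men} the functions are also assumed to have mean zero, and the
exceptional probability is $2\exp(-c'u^{2/5})$. Since $16e^{-u} \leq
2\exp(-u^{2/5})$ for $u \geq 4$, Theorem A contains both parts of the
original statement.

The proof in \cite{Men} first describes the monotone rearrangements of
the vectors $(f(X_i))_{i=1}^N$, by a chaining argument in $F$ and in the
sparse vectors of $\R^N$ simultaneously. It then obtains a similar
description for the links of the chains, symmetrizes, and runs another
chaining argument for the conditioned Bernoulli process. The ends of the
chains are treated separately. Later proofs are due to Mendelson and
Paouris \cite{MP} (see also \cite[Section 9.3]{Tal}) and to Mendelson
\cite{Men-prod}. The latter is the simplest one we know, and Theorem
1.13 there already gives an exponential tail. These two papers allow
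smaller complexity parameters than $\gamma_2(F,\psi_2)$, an extension
we do not pursue. Both still rely on symmetrization, on splitting each
link into its large and small coordinates, and on uniform estimates for
monotone rearrangements. The arguments of Dirksen \cite{Dir} and Bednorz
\cite{Bed} rest on Bernstein's inequality instead, but they require the
$\psi_2$ diameter and do not give Theorem A.

The proof presented here uses none of these tools, and treats all the
levels of a chain in the same way. To explain it, write a link as
$f^2-g^2=(f-g)(f+g)$. Up to scaling, this is a product $hw$ in which
$\|h\|_{\psi_2} \leq 1$ and only the $\psi_1$ norm of $w$ is under
control. This information gives no bound on $\E \exp(hw)$. However,
$$
hw-w^2 \leq h^2/4,
$$
so $hw-w^2$ has an exponential moment whatever $w$ is. The price of
subtracting $w^2$ is a multiple of $\sum_{i=1}^N (f+g)^2(X_i)$, and that
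sum is controlled by the supremum we are trying to estimate. With the
right scaling, the total price along a chain is half of the supremum
plus a term of the required order.

Several of the ideas involved are borrowed. Subtracting a square in the
exponent is the basic device in the theory of self-normalized sums; see
de la Pe\~{n}a, Klass and Lai \cite{dlPKL}, and in particular Bercu and
Touati \cite[Lemma 2.1]{BT}, which Lemma \ref{lemma:exp} below
resembles. There one subtracts the square of the entire summand, which
would lead here to sums of fourth powers. We subtract the square of just
one factor, as is done in the offset processes of Liang, Rakhlin and
Sridharan \cite{LRS}. The plan of modifying the quadratic process so
that its increments become subgaussian is due to Schechtman \cite{Sch}
and to Liaw, Mehrabian, Plan and Vershynin \cite{LMPV}, who carried it
out, by taking square roots, for gaussian and subgaussian matrices
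respectively. Bounding the supremum of a quadratic process in terms of
itself is familiar from Rudelson's work \cite{Rud}, and the chaining
argument is the standard one from \cite{Tal}. Our contribution is the
increment estimate of Section \ref{sec:inc}, which lets these ideas work
together without a bound on the $\psi_2$ diameter.

The second main result of \cite{Men}, on which the original proof of
Theorem A depends, is not needed in ours. It can, however, be recovered
from the same increment estimate.

\medskip
\noindent{\bf Theorem B.} {\it Let $F$ be a class of functions, let $1
\leq \alpha \leq 2$ and let $u \geq 12$. Outside an event of probability
at most $(eN)^{-u/2}$, all $f \in F$ and $1 \leq m \leq N$ satisfy
$$
\max_{|I|=m}\Bigl(\sum_{i \in I} f^2(X_i)\Bigr)^{1/2} \leq
c\left(\sqrt{u}\,\gamma_2(F,\psi_2)+
u^{1/\alpha}d_{\psi_\alpha}\sqrt{m}\log^{1/\alpha}(eN/m)\right),
$$
where $c$ is an absolute constant.}
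\medskip

Section \ref{sec:pre} collects the definitions. The increment estimate
is proved in Section \ref{sec:inc} and Theorem A in Section
\ref{sec:conc}. Theorem B is derived in Section \ref{sec:app}.

\section{Preliminaries} \label{sec:pre}
The letter $c$ stands for a positive absolute constant, not necessarily
the same at each occurrence. Functions that agree almost everywhere are
identified. For $1 \leq \alpha \leq 2$,
$$
\|f\|_{\psi_\alpha}=\inf\left\{C>0 : \E\exp(|f/C|^\alpha) \leq
2\right\}.
$$
We write $d_{L_q}=\sup_{f \in F}\|f\|_{L_q}$. Since $x^4 \leq
24(e^{|x|}-1)$, one has $\E f^4 \leq 24\|f\|_{\psi_1}^4$, and therefore
\begin{equation} \label{eq:L4}
d_{L_4} \leq 3d_{\psi_1}.
\end{equation}

\begin{Definition} \cite{Tal}
A sequence $(F_s)_{s \geq 0}$ of nonempty subsets of $F$ is admissible
if $|F_0|=1$ and $|F_s| \leq 2^{2^s}$ for all $s$. Let $\pi_s f$ be a
point of $F_s$ closest to $f$ in the $\psi_2$ distance. Then
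$$
\gamma_2(F,\psi_2)=\inf_{(F_s)} \, \sup_{f \in F} \sum_{s \geq 0}
2^{s/2}\|f-\pi_s f\|_{\psi_2},
$$
where $(F_s)$ ranges over the admissible sequences.
\end{Definition}

We abbreviate $\gamma=\gamma_2(F,\psi_2)$, and assume that $\gamma$ and
the diameter in question are finite, as otherwise there is nothing to
prove. To avoid questions of measurability we adopt the usual convention
that $F$ is countable, or that suprema are essential suprema and hence
are attained on a countable subclass.

It is enough to prove both theorems for finite classes. Indeed, if $H
\subset F$ is finite, then replacing each point of $F_s$ by a closest
point of $H$ shows that $\gamma_2(H,\psi_2) \leq 2\gamma$. One may then
exhaust $F$ by an increasing sequence of finite subclasses, chosen
symmetric when $F$ is, and pass to the limit.

When $F$ is finite one may take $F_s=F$ for all large $s$, so the
infimum defining $\gamma$ is attained. We fix an optimal sequence of
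this kind. By the triangle inequality, every $f \in F$ satisfies
\begin{equation} \label{eq:length}
\sum_{s \geq 1} 2^{s/2}\|\pi_s f-\pi_{s-1}f\|_{\psi_2} \leq
(1+\sqrt{2})\gamma \leq 3\gamma.
\end{equation}
If $F$ is symmetric and $F_0=\{f_0\}$, then $-f_0 \in F$, and thus
\begin{equation} \label{eq:root}
2\|f_0\|_{\psi_2}=\|(-f_0)-\pi_0(-f_0)\|_{\psi_2} \leq \gamma.
\end{equation}

\section{Bounding the increments} \label{sec:inc}
The first lemma concerns a single product. Its two factors may depend on
each other in an arbitrary way.

\begin{Lemma} \label{lemma:exp}
If $\|h\|_{\psi_2} \leq 1$ and $w \in L_4$, then
$$
\E\exp(hw-w^2) \leq \exp\left(\E hw+2\|w\|_{L_4}^2\right).
$$
\end{Lemma}

\proof Fix $a \in \R$ and let $\varphi(b)=\exp(ab-b^2)$. Then
$\varphi(0)=1$, $\varphi'(0)=a$ and, writing $y=b-a/2$,
$$
\varphi''(b)=(4y^2-2)e^{-y^2}e^{a^2/4} \leq 2e^{a^2/4},
$$
because $y^2e^{-y^2} \leq 1/e$. By Taylor's formula, for all $a,b \in \R$,
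\begin{equation} \label{eq:scalar}
\exp(ab-b^2) \leq 1+ab+b^2e^{a^2/4}.
\end{equation}
Substitute $a=h$ and $b=w$ and take expectations. By the Cauchy--Schwarz
inequality,
$$
\E w^2e^{h^2/4} \leq \|w\|_{L_4}^2\bigl(\E e^{h^2/2}\bigr)^{1/2}
\leq 2\|w\|_{L_4}^2,
$$
and the claim follows from $1+x \leq e^x$.
\endproof

From here on, set
$$
Q(f)=\sum_{i=1}^N \left(f^2(X_i)-\E f^2\right).
$$

\begin{Lemma} \label{lemma:inc}
Let $H \subset L_4$ be finite and put $Z=\max_{f \in H}|Q(f)|$. Fix
numbers $R>0$ and $D \geq \sqrt{N}\max_{f \in H}\|f\|_{L_4}$, and define
the random variable
$$
W=R+\frac{4Z+12D^2}{R}.
$$
Then, for all $f,g \in H \cup \{0\}$ and $t>0$,
$$
\Pr\bigl(|Q(f)-Q(g)|>t\|f-g\|_{\psi_2}W\bigr) \leq 2e^{-t^2}.
$$
\end{Lemma}

\proof We may assume that $\delta=\|f-g\|_{\psi_2}$ is positive and
finite. Let $\lambda=t/R$, $h=(f-g)/\delta$ and $w=\lambda(f+g)$. By
Lemma \ref{lemma:exp}, independence and Markov's inequality, with
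probability at least $1-e^{-t^2}$,
$$
\sum_{i=1}^N \bigl((hw)(X_i)-\E hw\bigr) \leq t^2+\sum_{i=1}^N
w^2(X_i)+2N\|w\|_{L_4}^2.
$$
The left-hand side equals $\lambda(Q(f)-Q(g))/\delta$. Both $\sum_i
f^2(X_i)$ and $\sum_i g^2(X_i)$ are at most $Z+D^2$, so $\sum_i w^2(X_i)
\leq 4\lambda^2(Z+D^2)$. Also, $2N\|w\|_{L_4}^2 \leq 8\lambda^2D^2$.
Hence, on that event,
$$
Q(f)-Q(g) \leq \delta\left(\frac{t^2}{\lambda}+\lambda(4Z+12D^2)\right)
=t\delta W.
$$
Exchanging $f$ and $g$ completes the proof.
\endproof

\section{From increments to concentration} \label{sec:conc}
The variable $W$ in Lemma \ref{lemma:inc} does not depend on $f$, $g$ or
$t$. Thus $f \mapsto Q(f)/W$ is a process with subgaussian increments,
and chaining applies to it directly. This gives a slightly more precise
version of Theorem A.

\begin{Theorem} \label{thm:main}
Let $F$ be a finite, symmetric class and let $u \geq 4$. With
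probability at least $1-16e^{-u}$,
$$
\max_{f \in F}\left|\frac{1}{N}\sum_{i=1}^N f^2(X_i)-\E f^2\right| \leq
104\sqrt{u}\,d_{L_4}\frac{\gamma}{\sqrt{N}}+256u\frac{\gamma^2}{N}.
$$
\end{Theorem}

\proof We may assume that $F \neq \{0\}$. Set
$$
D=\sqrt{N}d_{L_4}, \qquad M=4\sqrt{u}\,\gamma, \qquad R=8M+D,
$$
and let $Z$ and $W$ be as in Lemma \ref{lemma:inc} for $H=F$. Put
$\pi_{-1}f=0$. For each $s \geq 0$ there are at most $4^{2^s}$ pairs
$(\pi_s f,\pi_{s-1}f)$, and we apply the lemma to each of them with
$t^2=u2^s$. Outside an event of probability at most
$$
2\sum_{s \geq 0}(4e^{-u})^{2^s} \leq 16e^{-u},
$$
every $f \in F$ and $s \geq 0$ satisfy
$$
|Q(\pi_s f)-Q(\pi_{s-1}f)| \leq
\sqrt{u}\,2^{s/2}\|\pi_s f-\pi_{s-1}f\|_{\psi_2}W.
$$
The differences on the left add up to $Q(f)$. Summing over $s$ and using
\eqref{eq:length} and \eqref{eq:root}, we obtain $Z \leq MW$. On the
other hand, since $R \geq 8M$ and $R \geq D$,
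\begin{equation} \label{eq:absorb}
MW=MR+\frac{4M}{R}Z+\frac{12MD^2}{R} \leq \frac{Z}{2}+8M^2+13MD.
\end{equation}
As $Z$ is finite, it follows that $Z \leq 16M^2+26MD$. Dividing by $N$
gives the claim.
\endproof

\noindent{\bf Proof of Theorem A.}\ \ Let
$\rho=\max\{d_{\psi_1}\gamma/\sqrt{N},\gamma^2/N\}$. By Theorem
\ref{thm:main}, \eqref{eq:L4} and the reduction to finite classes, for
every $u \geq 4$ the supremum \eqref{eq:process} exceeds $cu\rho$ with
probability at most $16e^{-u}$. Its expectation is therefore at most
$c\rho\,(4+\int_4^\infty 16e^{-u}du) \leq 5c\rho$.
\endproof

\begin{Remark}
{\rm Any $q>2$ may take the place of the exponent $4$. Indeed, let
$r=q/(q-2)$. If $\|h\|_{\psi_2} \leq r^{-1/2}$, H\"{o}lder's inequality
gives $\E w^2e^{h^2/4} \leq 2\|w\|_{L_q}^2$. Taking
$\delta=\sqrt{r}\|f-g\|_{\psi_2}$ in the proof of Lemma \ref{lemma:inc},
one obtains Theorem \ref{thm:main} with $d_{L_q}$ and $\sqrt{r}\gamma$
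in place of $d_{L_4}$ and $\gamma$.

There is no such bound for $q=2$. Let $F=\{f,-f\}$, where $|f|$ is the
indicator of a set of measure $1/N$ and $N \geq 2$. The sample misses
that set with probability at least $1/4$, and then $|Q(f)|=1$. However,
$\sqrt{N}d_{L_2}=1$ and $\gamma=2/\sqrt{\log(N+1)}$ tends to zero.}
\end{Remark}

\section{An application: the random diameters} \label{sec:app}
To prove Theorem B we apply Lemma \ref{lemma:inc} to the part of each
function that lies above a suitable level, which is the ``peaky'' part
in the decomposition of \cite[Section 4]{Men}. The chains start at a
level $k$ with $2^k$ of the order of $\log(eN)$, so that the exceptional
probability is a negative power of $N$.

\medskip
\noindent{\bf Proof of Theorem B.}\ \ We may assume that $F$ is finite
and, by homogeneity, that $d_{\psi_\alpha}=1$. Set
$L_i=(u\log(eN/i))^{1/\alpha}$ for $1 \leq i \leq N$. Let $k \geq 0$ be
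the smallest integer with $2^k \geq \log(eN)$, so that $|F_k| \leq
(eN)^2$.

For $g \in F_k$, let $g_i^*$ be the $i$-th largest of
$|g(X_1)|,\dots,|g(X_N)|$. By Markov's inequality, $\mu(|g|>L_i) \leq
2(eN/i)^{-u} \leq (eN/i)^{1-u}$, and thus
$$
\Pr(g_i^*>L_i) \leq \binom{N}{i}(eN/i)^{(1-u)i} \leq (eN/i)^{(2-u)i}
\leq (eN)^{2-u}.
$$
Hence, outside an event of probability at most $(eN)^{5-u}$,
\begin{equation} \label{eq:order}
g_i^* \leq L_i \quad \mbox{for all } g \in F_k \mbox{ and } 1 \leq i
\leq N.
\end{equation}

Fix $m$, let $\phi(x)=\max\{|x|-L_m,0\}$ and set
$$
H=\{\phi(f) : f \in F\}, \quad D=\sqrt{m}L_m, \quad
M=3\sqrt{u}\,\gamma, \quad R=8M+D.
$$
We have $y^4 \leq 24\exp(y^\alpha)$ for $y \geq 0$, and $\phi(x)^\alpha
\leq |x|^\alpha-L_m^\alpha$ whenever $\phi(x)>0$. Therefore
$$
\E\phi(f)^4 \leq 24\,\E\exp(|f|^\alpha-L_m^\alpha) \leq
48\left(\frac{m}{eN}\right)^u \leq \left(\frac{m}{N}\right)^2.
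$$
Thus $\sqrt{N}\|\phi(f)\|_{L_4} \leq \sqrt{m} \leq D$, and Lemma
\ref{lemma:inc} applies to $H$. Let $Z$ and $W$ be as in that lemma.

Consider first the starting points of the chains. If \eqref{eq:order}
holds and $g \in F_k$, then $\phi(g_i^*)=0$ for $i \geq m$. Since $L_i
\leq L_m\log(em/i)$ for $i \leq m$,
$$
\sum_{i=1}^N \phi(g(X_i))^2 \leq \sum_{i=1}^m L_i^2 \leq
mL_m^2\int_0^1\log^2(e/x)\,dx=5D^2.
$$
As $N\E\phi(g)^2 \leq D^2$, this gives $|Q(\phi(g))| \leq 5D^2$.

Next, apply Lemma \ref{lemma:inc} with $t^2=u2^s$ to all the pairs
$(\phi(\pi_s f),\phi(\pi_{s-1}f))$ with $s>k$. The total probability of
failure is at most
$$
2\sum_{s>k}(4e^{-u})^{2^s} \leq (4e^{-u})^{2^k} \leq (eN)^{2-u}.
$$
The function $\phi$ is $1$-Lipschitz, so it does not increase $\psi_2$
distances. Hence, if no pair fails and \eqref{eq:order} holds, then
summing over $s>k$ and using \eqref{eq:length} gives $Z \leq 5D^2+MW$.
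Inequality \eqref{eq:absorb}, which used only that $R=8M+D$, now yields
$Z \leq 10D^2+16M^2+26MD$. Consequently, for every $f \in F$,
$$
\sum_{i=1}^N \phi(f(X_i))^2 \leq Z+D^2 \leq 16(M+D)^2.
$$
Since $|f| \leq L_m+\phi(f)$, every set $I$ of cardinality $m$ satisfies
$$
\Bigl(\sum_{i \in I} f^2(X_i)\Bigr)^{1/2} \leq D+4(M+D)
=12\sqrt{u}\,\gamma+5\sqrt{m}L_m.
$$
By the union bound over $m$, all these estimates hold outside an event
of probability at most $(eN)^{5-u}+N(eN)^{2-u} \leq (eN)^{6-u}$. This
does not exceed $(eN)^{-u/2}$ when $u \geq 12$.
\endproof

\end{document}
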